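# Maximal estimates for stochastic convolutions by averaging

Claude

*Autonomous unpublished manuscript*

**Abstract.** Veraar and Weis proved that stochastic convolutions have continuous paths and satisfy a maximal estimate when the negative generator has a bounded $H^\infty$-calculus of angle less than $\pi/2$. We prove this directly from the functional calculus. An explicit trigonometric series writes $S(t-s)$ as an average of products $V_\theta(t)V_\theta(s)$ of uniformly bounded operators on the original space. The stochastic convolution is therefore an average of ordinary stochastic integrals multiplied by bounded operators. No dilation theorem, square function estimate or renorming is used.

## 1. The theorem and its history

Let $A$ generate a $C_0$-semigroup $S$ on a complex Banach space $X$. (For real spaces, complexify.) Put $B=-A$ and $\Sigma_\sigma=\{z\ne0:|\arg z|<\sigma\}$. As in [VW], sectorial operators are densely defined, injective and have dense range. The hypothesis is:

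**(H)** $B$ is sectorial and has a bounded $H^\infty(\Sigma_\sigma)$-calculus for some $\sigma<\pi/2$.

We denote the bound of this calculus by $K$.

Let $W_H$ be a cylindrical Brownian motion on a real Hilbert space $H$, and put
$$\mathcal E=L^2(\mathbb R_+;\gamma(H,X)).$$
For $0\le p<\infty$, let $L^p_{\mathscr F}$ be the space of adapted, strongly measurable processes in $L^p(\Omega;\mathcal E)$. As usual, we take progressively measurable representatives. The stochastic convolution is
$$S\diamond G(t)=\int_0^tS(t-s)G(s)\,dW_H(s).$$

**Theorem 1.** *Let $X$ be a UMD space with type 2, or more generally a space with martingale type 2. Assume (H). For every $G\in L^0_{\mathscr F}$ the process $S\diamond G$ has a continuous version, and for all $0<p<\infty$,*
$$\Big(\mathbb E\sup_{t\ge0}\|S\diamond G(t)\|^p\Big)^{1/p}\le \frac{32K^2}{\cos\sigma}\;C_{p,X}\,\big(\mathbb E\|G\|_{\mathcal E}^p\big)^{1/p}.$$
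*One can take $C_{p,X}=\beta_p$ for $p\ge1$ and $C_{p,X}=3^{1/p}\beta_2$ for $p<1$, where $\beta_p$ is the Burkholder constant of $X$ in (3) below.*

This contains [VW, Theorem 1.1]. Since $\beta_p=O(\sqrt p)$ as $p\to\infty$ [Se], it also retains the growth in $p$ that gives Gaussian tail estimates.

### Previous proofs

The theorem is due to Veraar and Weis [VW] and, independently, to Seidler [Se] for $L^q$-spaces. The statement for 2-smooth spaces, equivalently for martingale type 2, is in [NV1, §4.2]. I know of three proofs.

1. **Dilation** [VW, Se]. The Fröhlich–Weis theorem [FW] dilates $S$ to a group on $\gamma(L^2(\mathbb R),X)$. Following Hausenblas and Seidler [HS], one then applies Burkholder's inequality in that larger space.
2. **Renorming** [VW, §3]. A square function norm makes $S$ contractive and preserves the smoothness of $X$. One then invokes a maximal estimate for contraction semigroups [BP, NZ, NV2].
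3. **Embedding in a martingale** [VvW, Proposition 2.1]. In this recent and most direct proof, written for Hilbert spaces, Veraar and van Winden dominate the convolution by an $L^2(\mathbb R_+;X)$-valued martingale.

All three rest on the theorem of McIntosh [Mc] and Kalton–Weis [KW2] that (H) implies the two-sided square function estimate
$$\|x\|\simeq\|t\mapsto B^{1/2}S(t)x\|_{\gamma(L^2(\mathbb R_+),X)}.\tag{1}$$
In Banach spaces, the proof of (1) uses finite cotype, the comparison of Gaussian and Rademacher sums, and duality for square functions.

The hypothesis (H) cannot simply be dropped. Even on Hilbert spaces, the conclusion fails for some analytic semigroups, and for some operators with a calculus of angle exactly $\pi/2$ [VvW].

### What is new

We replace (1), and the constructions built on it, by the following lemma. Let $Q=[0,1]^2$.

**Lemma 2.** *Let $X$ be any Banach space and assume (H). There is a strongly continuous map $(\theta,t)\mapsto V_\theta(t)$ from $Q\times\mathbb R$ to $\mathscr L(X)$ such that*
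$$\|V_\theta(t)\|\le L:=\frac{10K}{\sqrt{\pi\cos\sigma}}$$
*and*
$$S(|t-s|)x=\int_QV_\theta(t)V_\theta(s)x\,d\theta\qquad(s,t\in\mathbb R,\ x\in X).\tag{2}$$

Its proof is a scalar computation. It uses the Fourier transform of $e^{-|t|z}$, a geometric series and the orthogonality of cosines. To my knowledge, the lemma and the resulting proof of Theorem 1 are new. So is the explicit factor $32K^2/\cos\sigma$, which does not involve the geometry of $X$.

Several ingredients have precedents.

- Separating $t$ from $s$ in the stochastic integral is the idea of [HS], formalised as "invertible dilation" in [NV1].
- Bounded combinations of lacunary dilates of one function are a standard tool for the $H^\infty$-calculus [KW1]. See also the absolutely summable expansions in [HH].
- Producing a prescribed covariance from cosines with random phases is classical [Ri].

Sections 2–4 contain the whole proof of Theorem 1. Section 5 shows that the same argument gives the variant for spaces with property $(\alpha)$ in [VW].

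## 2. Standard facts

**Functional calculus.** Under (H), the calculus $f\mapsto f(B)$ has the following basic properties; see [Ha, Chapter 5] or [HNVW, §10.2].

- **(F1)** It is an algebra homomorphism $H^\infty(\Sigma_\sigma)\to\mathscr L(X)$ with $\|f(B)\|\le K\|f\|_\infty$. It sends $e^{-tz}$ to $S(t)$ for $t\geq 0$.
- **(F2)** If $f_n\to f$ pointwise and $\sup_n\|f_n\|_\infty<\infty$, then $f_n(B)\to f(B)$ strongly.

Property (F2) is the convergence lemma. On the dense range of $B(1+B)^{-2}$ it is dominated convergence in the Cauchy integral, and the uniform bound extends it to $X$.

**Stochastic integrals.** A UMD space with type 2 has martingale type 2. In a space with martingale type 2, the integral $I(G)(t)=\int_0^tG\,dW_H$ exists for $G\in L^0_{\mathscr F}$ and has continuous paths. It commutes with bounded operators on $X$, and $I(\mathbf 1_{[0,\tau]}G)(t)=I(G)(t\wedge\tau)$ for stopping times $\tau$. Burkholder's inequality states that
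$$\Big\|\sup_{t\ge0}\|I(G)(t)\|\Big\|_{L^p(\Omega)}\le\beta_p\|G\|_{L^p(\Omega;\mathcal E)}\qquad(1\le p<\infty),\tag{3}$$
with $\beta_p$ depending only on $p$ and $X$. See [Br], [Se] or [NV1, §3].

**Radonifying operators.** For $R\in\gamma(H,X)$ and $T\in\mathscr L(X)$ we have $\|TR\|_\gamma\le\|T\|\|R\|_\gamma$. Since finite rank operators are dense, $T_nR\to TR$ in $\gamma(H,X)$ whenever $T_n\to T$ strongly.

## 3. Proof of Lemma 2

For $z\in\Sigma_\sigma$ we have $\operatorname{Re}(z+1/z)\ge(|z|+1/|z|)\cos\sigma>0$. So the principal branch
$$\psi(z)=(z+1/z)^{-1/2}$$
is holomorphic on $\Sigma_\sigma$, and
$$|\psi(e^{-v}z)|\le(\cos\sigma)^{-1/2}\,e^{-\frac12|v-\log|z||}\qquad(v\in\mathbb R).\tag{4}$$

The Fourier transform of $t\mapsto e^{-|t|z}$ is $2z/(z^2+\xi^2)$. Fourier inversion and the substitution $\xi=e^v$ give
$$e^{-|t|z}=\frac2\pi\int_0^\infty\frac{z\cos(t\xi)}{z^2+\xi^2}\,d\xi=\frac2\pi\int_{\mathbb R}\cos(te^v)\,\psi(e^{-v}z)^2\,dv.\tag{5}$$

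For $\theta=(a,b)\in Q$ and $t\in\mathbb R$, define
$$f_{\theta,t}(z)=\frac2{\sqrt\pi}\sum_{k\in\mathbb Z}\cos\!\big(te^{k+a}+2\pi(3k+1)b\big)\,\psi(e^{-k-a}z).\tag{6}$$
By (4), the series converges absolutely, uniformly in $(\theta,t)$ and locally uniformly in $z$. Hence $f_{\theta,t}(z)$ is holomorphic in $z$ and continuous in $(\theta,t)$. For every real $y$,
$$\sum_{k}e^{-|k-y|/2}\le1+\int_{\mathbb R}e^{-|v|/2}\,dv=5,$$
so $\|f_{\theta,t}\|_\infty\le10/\sqrt{\pi\cos\sigma}$.

Multiply the series for $f_{\theta,t}$ and $f_{\theta,s}$, and integrate first in $b$. The integers $|3k+1|$, $k\in\mathbb Z$, are nonzero and distinct. Thus the off-diagonal terms vanish, and the $k$-th diagonal product of cosines has mean $\frac12\cos((t-s)e^{k+a})$. By (5),
$$\int_Qf_{\theta,t}(z)f_{\theta,s}(z)\,d\theta=\frac2\pi\sum_{k\in\mathbb Z}\int_0^1\cos\big((t-s)e^{k+a}\big)\,\psi(e^{-k-a}z)^2\,da=e^{-|t-s|z}.\tag{7}$$

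Put $V_\theta(t)=f_{\theta,t}(B)$. The norm bound follows from (F1), and strong continuity from (F2). The Riemann sums of the left side of (7) are uniformly bounded on $\Sigma_\sigma$ and converge pointwise to $e^{-|t-s|z}$. By (F1), the calculus maps them to the Riemann sums of the integral in (2). By (F2), these converge strongly to $S(|t-s|)$. ∎

## 4. Proof of Theorem 1

For $g\in\mathcal E$, write $V_\theta g$ for the function $s\mapsto V_\theta(s)g(s)$. Lemma 2 and dominated convergence give
$$\|V_\theta g\|_{\mathcal E}\le L\|g\|_{\mathcal E},\qquad\text{and }\theta\mapsto V_\theta g\text{ is continuous from }Q\text{ to }\mathcal E.\tag{8}$$

**Step 1: $p\ge1$ and $G\in L^p_{\mathscr F}$.** Fix $T>0$. For $t\le T$ define
$$Z_\theta(t)=V_\theta(t)\int_0^tV_\theta(s)G(s)\,dW_H(s).$$
By (3) and (8), $Z_\theta$ lies in $L^p(\Omega;C([0,T];X))$ and has norm at most $L^2\beta_p\|G\|_{L^p(\Omega;\mathcal E)}$.

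It also depends continuously on $\theta$ in this space. Indeed,
$$Z_\theta-Z_\eta=V_\theta\, I(V_\theta G-V_\eta G)+(V_\theta-V_\eta)\,I(V_\eta G).$$
As $\theta\to\eta$, the first term tends to zero by (3), (8) and dominated convergence. The second tends to zero by dominated convergence, because $(\theta,t)\mapsto V_\theta(t)m(t)$ is uniformly continuous on $Q\times[0,T]$ for each continuous path $m$.

Hence the Riemann integral $Z=\int_QZ_\theta\,d\theta$ exists in $L^p(\Omega;C([0,T];X))$ and obeys the same norm bound.

Fix $t\le T$. By (2), the continuous $L^p_{\mathscr F}$-valued function $\theta\mapsto V_\theta(t)V_\theta G$ has integral $S(|t-\cdot|)G$. The stochastic integral over $[0,t]$ is a bounded linear map on $L^p_{\mathscr F}$, so it commutes with $\int_Q$. Therefore, almost surely,
$$Z(t)=\int_Q\int_0^tV_\theta(t)V_\theta(s)G(s)\,dW_H(s)\,d\theta=S\diamond G(t).$$

Thus $Z$ is a continuous version of $S\diamond G$ on $[0,T]$. The versions for $T=1,2,\dots$ agree almost surely on their common intervals. Monotone convergence gives
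$$\Big\|\sup_{t\ge0}\|S\diamond G(t)\|\Big\|_{L^p(\Omega)}\le L^2\beta_p\|G\|_{L^p(\Omega;\mathcal E)}.\tag{9}$$
Since $L^2\le32K^2/\cos\sigma$, this is the stated estimate for $p\ge1$.

**Step 2: general $G$, and $p<1$.** This is the usual stopping argument of Lenglart [Le]. Let $G\in L^0_{\mathscr F}$ and $N=\|G\|_{\mathcal E}$. For $\lambda>0$ put
$$\tau_\lambda=\inf\{t:\|\mathbf 1_{[0,t]}G\|_{\mathcal E}\ge\lambda\},\qquad G_\lambda=\mathbf 1_{[0,\tau_\lambda]}G.$$
Then $\|G_\lambda\|_{\mathcal E}=N\wedge\lambda$, so Step 1 provides a continuous version $u_\lambda$ of $S\diamond G_\lambda$.

On $\{N<\lambda\}$ we have $\tau_\lambda=\infty$. Hence, for each $t$, $u_\lambda(t)=S\diamond G(t)$ almost surely on this event. Setting $u=u_n$ on $\{n-1\le N<n\}$ for $n=1,2,\dots$ therefore defines a continuous version of $S\diamond G$. By continuity, the paths of $u$ and $u_\lambda$ coincide almost surely on $\{N<\lambda\}$.

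Write $u^*=\sup_t\|u(t)\|$. Chebyshev's inequality and (9) with $p=2$ give
$$\mathbb P(u^*>L^2\beta_2\lambda)\le\mathbb P(N\ge\lambda)+\lambda^{-2}\,\mathbb E(N\wedge\lambda)^2.$$
For $0<p<1$, integration against $p\lambda^{p-1}d\lambda$ yields
$$\mathbb E(u^*)^p\le(L^2\beta_2)^p\Big(1+\frac2{2-p}\Big)\mathbb EN^p\le3\,(L^2\beta_2)^p\,\mathbb EN^p.$$
This proves Theorem 1. ∎

## 5. The variant with property $(\alpha)$

The same argument proves [VW, Theorem 4.1], in which type 2 is not assumed. In this section, $L^p_{\mathscr F}$ is defined using
$$\mathcal E=\gamma(L^2(\mathbb R_+;H),X).$$

**Theorem 3.** *Let $X$ be a UMD space with property $(\alpha)$, and assume (H). For every $G\in L^0_{\mathscr F}$ the process $S\diamond G$ has a continuous version, and for $0<p<\infty$,*
$$\Big(\mathbb E\sup_{t\ge0}\|S\diamond G(t)\|^p\Big)^{1/p}\le C_{K,\sigma}\,C_{p,X}\,\big(\mathbb E\|G\|_{\mathcal E}^p\big)^{1/p}.$$

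We use three standard facts. Here $(\gamma_j)$ and $(\varepsilon_k)$ are independent Gaussian and Rademacher sequences, random sums are finite, and $\|\cdot\|_2$ is the mean square norm.

- In UMD spaces, the facts on stochastic integrals in Section 2 hold with this $\mathcal E$. Moreover, $t\mapsto\|\mathbf 1_{[0,t]}G\|_{\mathcal E}$ is continuous and adapted, and increases to $\|G\|_{\mathcal E}$ [NVW].
- Property $(\alpha)$ gives a constant $\alpha_X$ such that, whenever $|c_{jk}|\le1$,
$$\Big\|\sum_{j,k}c_{jk}\gamma_j\varepsilon_kx_{jk}\Big\|_2\le\alpha_X\Big\|\sum_{j,k}\gamma_j\varepsilon_kx_{jk}\Big\|_2.$$
This is its definition combined with the symmetry of the $\gamma_j$.
- Let $X$ be UMD and let $V:\mathbb R_+\to\mathscr L(X)$ be strongly continuous. Suppose that $\|\sum_j\gamma_jV(s_j)x_j\|_2\le C\|\sum_j\gamma_jx_j\|_2$ for all $s_j$ and $x_j$. Then multiplication by $V$ has norm at most $C$ on $\mathcal E$. This is the $\gamma$-multiplier theorem [KW2], [HNVW, §9.5].

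*Proof.* It suffices to prove (8) for this $\mathcal E$, with a different constant. Section 4 then applies unchanged.

*The bound.* Fix $\theta=(a,b)$ and $n\ge1$. Put
$$E_k=\psi^{1/2}(e^{-k-a}B),\qquad T_\varepsilon=\sum_{|k|\le n}\varepsilon_kE_k.$$
By (4) and (F1), $\|T_\varepsilon\|\le\Lambda:=9K(\cos\sigma)^{-1/4}$. For $|c_{jk}|\le1$, summing over $|k|\le n$, we get
$$\begin{aligned}\Big\|\sum_{j,k}\gamma_jc_{jk}E_k^2x_j\Big\|_2&=\Big\|\mathbb E_\varepsilon\Big[T_\varepsilon\sum_{j,k}c_{jk}\gamma_j\varepsilon_kE_kx_j\Big]\Big\|_2\\&\le\alpha_X\Lambda\Big\|T_\varepsilon\sum_j\gamma_jx_j\Big\|_2\le\alpha_X\Lambda^2\Big\|\sum_j\gamma_jx_j\Big\|_2.\end{aligned}$$
Take $c_{jk}$ to be the $k$-th cosine in (6) at time $s_j$, and let $n\to\infty$ using (F2). The multiplier theorem gives
$$\|V_\theta g\|_{\mathcal E}\le2\pi^{-1/2}\alpha_X\Lambda^2\|g\|_{\mathcal E}.$$

*Continuity in $\theta$.* Since $\operatorname{Re}\psi>0$, the functions $\psi/(\psi+1/n)$ converge boundedly to $1$. Hence $\psi(B)$ has dense range. By the uniform bound just proved, it suffices to treat $g=\phi\otimes\psi(B)y$ with $\phi\in L^2(\mathbb R_+;H)$ and $y\in X$.

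For such $g$, formula (6) expands $V_\theta g$ as a series of rank one tensors, each continuous in $\theta$. By (4),
$$|\psi(e^{-v}z)\psi(z)|\le e^{-|v|/2}/\cos\sigma.$$
So the $k$-th tensor has norm $O(e^{-|k|/2})$ uniformly in $\theta$, and the sum is continuous. ∎
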